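# Differences of composition operators on Bergman spaces with doubling weights: a proof without Carleson measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Rättyä and Wu characterized the bounded and the compact differences $C_\varphi-C_\psi:A^p_\omega\to L^q_\nu$ for $0<q<p<\infty$ and two-sided doubling weights $\omega$. We give a short, self-contained proof of their theorem. It uses no Carleson embedding theorem, atomic decomposition, lattice, Khinchine inequality, duality or maximal theorem. Both directions come from one construction of analytic majorants on annuli. The reverse doubling condition enters only once, and a separate final section shows that it cannot be dropped.

## 1. Introduction

Let $\omega\ge0$ be integrable on $[0,1)$, with $\widehat\omega(r)=\int_r^1\omega>0$ for all $r<1$. The Bergman space $A^p_\omega$ consists of the analytic functions on the unit disc $\mathbb D$ with
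$$\|f\|^p=\int_{\mathbb D}|f(z)|^p\,\omega(|z|)\,dA(z)<\infty,$$
where $dA$ is normalized area. We write $\omega\in\mathcal D$ if there are constants $C_1,C_2,K>1$ such that, for $0\le r<1$,
$$\widehat\omega(r)\le C_1\,\widehat\omega\Big(\frac{1+r}2\Big),\tag{D1}$$
$$\widehat\omega(r)\ge C_2\,\widehat\omega\Big(1-\frac{1-r}K\Big).\tag{D2}$$
For maps $\varphi,\psi$ with values in $\mathbb D$, put $C_\varphi f=f\circ\varphi$ and
$$T=C_\varphi-C_\psi,\qquad \delta=\frac{\psi-\varphi}{1-\overline\psi\varphi},\qquad \rho(z,w)=\Big|\frac{z-w}{1-\bar zw}\Big|.$$
Thus $|\delta|=\rho(\varphi,\psi)$.

**Theorem A** (Liu, Rättyä and Wu [9, Theorem 1]). *Let $0<q<p<\infty$ and $\omega\in\mathcal D$. Let $\nu$ be a positive Borel measure on $\mathbb D$, and let $\varphi,\psi$ be analytic self-maps of $\mathbb D$. The following are equivalent:*

1. *$T:A^p_\omega\to L^q_\nu$ is bounded;*
2. *$T:A^p_\omega\to L^q_\nu$ is compact;*
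3. *$\delta C_\varphi$ and $\delta C_\psi$ are compact (equivalently, bounded) from $A^p_\omega$ to $L^q_\nu$.*

We prove the following statement, which contains Theorem A. Operator norms are taken from $A^p_\omega$ to $L^q_\nu$ and may be infinite. Implied constants depend only on $p$, $q$ and $\omega$.

**Theorem 1.** *Let $0<p,q<\infty$ and $\omega\in\mathcal D$. Let $(X,\nu)$ be any measure space, and let $\varphi,\psi:X\to\mathbb D$ be measurable.*

*(a) $\|T\|\asymp\|\delta C_\varphi\|+\|\delta C_\psi\|$.*

*(b) If $q<p$, then each of $T$, $\delta C_\varphi$, $\delta C_\psi$ is compact whenever it is bounded.*

### Earlier proofs

For standard weights, criteria of this kind are due to Moorhouse [11] and Saukko [15, 16]. The proof of Theorem A in [9] follows Luecking's method [10] and uses:

- the atomic synthesis theorem of [14] on a hyperbolic lattice;
- Khinchine's inequality and $\ell^{p/q}$ duality;
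- a lower bound for differences of kernels, quoted from [15];
- a new description of the Carleson measures for $A^p_\omega$, derived from the embedding theorems of [12, 13];
- the non-tangential maximal theorem for $A^p_\omega$.

Choe, Choi, Koo and Yang [2] treated differences of weighted composition operators. Chen (see [5]) and Hu, Li and Shi [5] extended their results to weights in $\mathcal D$.

The simplest proof of the hard direction that I know is that of Du, Tong and Yang [4], for standard weights. They replace the kernel lower bound by an elimination between two families of kernels. They still use a lattice, atomic synthesis, Khinchine's inequality, duality and Luecking's embedding theorem.

### What is new

The contribution is the proof. The arguments in [4, 5, 9] pass through a geometric condition on a pull-back measure. We compare the operators directly.

- On each of a sequence of annuli, we dominate $f$ by one explicit analytic function (Lemma 2). This serves both directions of (a) and replaces the atomic decomposition and the embedding theorems.
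- We recover $\delta C_\varphi$ from $T$ by averaging the product rule
$$(\varphi^m-\psi^m)\,C_\varphi g=T(z^mg)-\psi^m\,Tg\tag{1}$$
over $m$ with geometric weights.
- We obtain compactness from a scaling argument that uses no doubling.

There are no case distinctions on the exponents. The inputs are subharmonicity, Bessel's inequality, the Schwarz–Pick lemma, Montel's theorem and the convergence theorems of integration. Sections 2–5 contain the entire proof.

Several ingredients have precedents. Radii adapted to $\widehat\omega$ are standard in the theory of doubling weights, and random signs are used as in [10]. Testing with a function and a bounded multiple of it appears in [4, 8]. Testing with monomials appears in [17], and an average over the functions $z^mg$ is used for boundary points in [7, Lemma 2.2]. Section 5 adapts Delpech's proof of Pitt's theorem [3], using the Brezis–Lieb lemma [1].

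## 2. Annuli

Multiplying $\omega$ by a constant, assume $\widehat\omega(0)=1$. Put $B=3C_1$. Choose $0=r_0<r_1<\cdots$ with $\widehat\omega(r_n)=B^{-n}$, and set
$$d_n=1-r_n,\qquad \Omega_n=\{z:r_n\le|z|<r_{n+1}\}.$$

By (D1), $\widehat\omega(1-d_n/2)\ge B^{-n}/C_1>\widehat\omega(r_{n+1})$. Hence
$$d_{n+1}\le d_n/2,\tag{2}$$
and the annuli $\Omega_n$ partition $\mathbb D$.

Fix an integer $\ell$ with $C_2^\ell>B$. By (D2), $\widehat\omega(1-d_n/K^\ell)\le C_2^{-\ell}B^{-n}<\widehat\omega(r_{n+1})$. Hence
$$d_n\le K^\ell d_{n+1}.\tag{3}$$

Let $\sigma$ be normalized arc length on the unit circle $\mathbb T$. For analytic $f$, the mean $M(r,f)=\int_{\mathbb T}|f(r\xi)|^p\,d\sigma(\xi)$ increases with $r$. Since $\int_{r_n}^{r_{n+1}}\omega$ lies between $B^{-n}/2$ and $B^{-n}$, and $r_1\ge1/2$, polar coordinates give
$$\int_{\Omega_k}|f|^p\omega\,dA\le2B^{-k}M(r_{k+1},f),\qquad \sum_{n\ge1}B^{-n}M(r_n,f)\le2\|f\|^p.\tag{4}$$

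## 3. Two lemmas

Put
$$f^*(z)=\max\{|f(\zeta)|:|\zeta-z|\le(1-|z|)/4\}.$$

**Lemma 2.** *For each $f\in A^p_\omega$ there are analytic functions $g_0,g_1,\dots$ on $\mathbb D$ such that*
$$f^*\lesssim|g_n|\ \text{ on }\Omega_n,\qquad \Big\|\sum_n|g_n|\Big\|_{L^p_\omega}\lesssim\|f\|.$$

*Proof.* We may assume $f\not\equiv0$. Define
$$H_n(z)=\int_{\mathbb T}\frac{|f(r_{n+2}\xi)|^{p/2}}{1-\bar\xi z}\,d\sigma(\xi),\qquad N_n=\Big\lfloor\frac{r_n}{d_n}\Big\rfloor,\qquad g_n(z)=z^{N_n}H_n(z)^{2/p}.$$
The identity
$$2\operatorname{Re}\frac1{1-\bar\xi z}=1+\frac{1-|z|^2}{|\xi-z|^2}$$
shows that $\operatorname{Re}H_n>0$, so $g_n$ is analytic.

*The pointwise bound.* Let $z\in\Omega_n$, $d=1-|z|$, $R=r_{n+2}$ and $|\zeta-z|\le d/4$. By (2), $1-R\le d/2$. So $|\zeta|<R$, and for $\xi\in\mathbb T$,
$$|R\xi-\zeta|\ge|\xi-z|-\tfrac34d\ge\tfrac14|\xi-z|,\qquad R^2-|\zeta|^2\le2(1-|\zeta|)\le\tfrac52(1-|z|^2).$$
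Since $|f|^{p/2}$ is subharmonic,
$$|f(\zeta)|^{p/2}\le\int_{\mathbb T}\frac{R^2-|\zeta|^2}{|R\xi-\zeta|^2}\,|f(R\xi)|^{p/2}\,d\sigma(\xi)\le80\operatorname{Re}H_n(z).$$
Also $|z^{N_n}|\ge1/e$, because $N_0=0$ and $\log(1/r_n)\le d_n/r_n$ for $n\ge1$. Thus $f^*(z)\lesssim|g_n(z)|$.

*The norm bound.* For all $n,k\ge0$,
$$r_{k+1}^{N_n}\le\exp(1-2^{n-k-1}).\tag{5}$$
This is trivial for $n\le k$. For $n>k$ it follows from $r_{k+1}\le e^{-d_{k+1}}$, since $N_n\ge1/d_n-2$ and (2) give $d_{k+1}N_n\ge2^{n-k-1}-1$.

The Taylor coefficients of $H_n$ are Fourier coefficients of $|f(r_{n+2}\xi)|^{p/2}$. So Bessel's inequality gives $\int_{\mathbb T}|H_n(r\xi)|^2d\sigma\le M(r_{n+2},f)$ for $r<1$. By (4) and (5),
$$\int_{\Omega_k}|g_n|^p\omega\,dA\lesssim B^{-k}\exp(-p2^{n-k-1})\,M(r_{n+2},f).$$

Since $\sum_{j\in\mathbb Z}2^{-|j|/p}<\infty$, we have, uniformly in $k$,
$$\Big(\sum_n|g_n|\Big)^p\lesssim\sup_n2^{|n-k|}|g_n|^p\le\sum_n2^{|n-k|}|g_n|^p.$$
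Integrate this over $\Omega_k$, sum over $k$, and put $j=n-k$:
$$\Big\|\sum_n|g_n|\Big\|_{L^p_\omega}^p\lesssim\Big(\sum_{j\in\mathbb Z}2^{|j|}B^j\exp(-p2^{j-1})\Big)\sum_{n\ge0}B^{-n}M(r_{n+2},f).$$
The first sum converges because $B>2$. The second is $\lesssim\|f\|^p$ by (4). ∎

**Lemma 3.** *Let $S:A^p_\omega\to L^q_\nu$ be bounded and linear, and let $u_0,u_1,\dots$ be analytic with $\sum_n|u_n|\in L^p_\omega$. Then*
$$\int_X\sup_n|Su_n|^q\,d\nu\le2\|S\|^q\Big\|\sum_n|u_n|\Big\|_{L^p_\omega}^q.$$

*Proof.* By monotone convergence, it suffices to treat finitely many $u_n$. Let $\mathbb E$ denote the average over all choices of signs $\varepsilon_n=\pm1$. Pair the choices that differ only in $\varepsilon_k$, and use $\max(|b+a|,|b-a|)\ge|a|$. This gives, pointwise and for every $k$,
$$|Su_k|^q\le2\,\mathbb E\Big|S\Big(\sum_n\varepsilon_nu_n\Big)\Big|^q.$$
Take the maximum over $k$, integrate, and use $|\sum\varepsilon_nu_n|\le\sum|u_n|$. ∎

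## 4. Proof of Theorem 1(a)

Fix $f\in A^p_\omega$, and let $g_n$ be given by Lemma 2.

### The upper bound for $T$

We first check that
$$|f(z)-f(w)|\le18\,\rho(z,w)\,\big(f^*(z)+f^*(w)\big),\qquad z,w\in\mathbb D.\tag{6}$$
Put $t=|z-w|/(1-|z|)$. Then $|1-\bar zw|\le1-|z|^2+|z-w|\le(2+t)(1-|z|)$, so $\rho(z,w)\ge t/(2+t)$.

If $t\ge1/4$, then $\rho(z,w)\ge1/9$ and (6) is trivial. If $t<1/4$, the Schwarz lemma on the disc defining $f^*(z)$ gives $|f(z)-f(w)|\le8tf^*(z)\le18\rho(z,w)f^*(z)$.

By (6) and Lemma 2,
$$|Tf|\lesssim\sup_n|\delta C_\varphi g_n|+\sup_n|\delta C_\psi g_n|.$$
If $\delta C_\varphi$ and $\delta C_\psi$ are bounded, Lemmas 3 and 2 now give
$$\|Tf\|_{L^q_\nu}\lesssim\big(\|\delta C_\varphi\|+\|\delta C_\psi\|\big)\|f\|.$$

### The lower bound for $T$

We first show that monomials detect $\rho$ on average:
$$\rho(z,w)^q\lesssim\sum_{m\ge1}(1-|z|)|z|^{m-1}\,|z^m-w^m|^q,\qquad z,w\in\mathbb D.\tag{7}$$
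Let $z\ne w$. Put $\pi_m=(1-|z|)|z|^{m-1}$ and $x_m=|z^m-w^m|/\rho(z,w)$. Then $\sum\pi_m=1$. Also $x_m\le2$, since $\rho(z^m,w^m)\le\rho(z,w)$ by the Schwarz–Pick lemma. Summing two geometric series gives
$$\frac{z-w}{1-\bar zw}=(1-|z|^2)\sum_{m\ge1}\bar z^{\,m-1}(z^m-w^m),$$
so $\sum\pi_mx_m\ge\frac12$. As $x\le\frac14+2(4x)^q$ for $0\le x\le2$, we get $\sum\pi_mx_m^q\ge4^{-q}/8$. This is (7).

Now let $T$ be bounded, and put
$$E_n=\varphi^{-1}(\Omega_n),\qquad I_{n,m}=\int_{E_n}|T(z^mg_n)|^q\,d\nu\qquad(n,m\ge0).$$
Since $I_{n,m}\le\|T\|^q\|g_n\|^q$, we can choose $m_n$ with $\sup_mI_{n,m}\le2I_{n,m_n}$.

On $E_n$ we have $|\varphi|\le r_{n+1}$, and $1-|\varphi|\lesssim d_{n+1}$ by (3). This is the only use of (D2). Hence (7) gives
$$|\delta|^q\lesssim\sum_{m\ge1}d_{n+1}r_{n+1}^{m-1}\,|\varphi^m-\psi^m|^q\quad\text{on }E_n.$$
The coefficients $d_{n+1}r_{n+1}^{m-1}$ are constants with sum $1$. Multiply by $|C_\varphi f|^q\lesssim|C_\varphi g_n|^q$, apply the product rule (1), and integrate:
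$$\int_{E_n}|\delta C_\varphi f|^q\,d\nu\lesssim\sum_{m\ge1}d_{n+1}r_{n+1}^{m-1}\,(I_{n,m}+I_{n,0})\le4I_{n,m_n}.$$

The sets $E_n$ partition $X$, and $|z^{m_n}g_n|\le|g_n|$. Summing over $n$ and using Lemmas 3 and 2, we obtain
$$\int_X|\delta C_\varphi f|^q\,d\nu\lesssim\int_X\sup_n|T(z^{m_n}g_n)|^q\,d\nu\lesssim\|T\|^q\|f\|^q.$$
Thus $\|\delta C_\varphi\|\lesssim\|T\|$. By symmetry, $\|\delta C_\psi\|\lesssim\|T\|$. ∎

## 5. Proof of Theorem 1(b)

We use the Brezis–Lieb lemma [1]. *On any measure space, let $0<s<\infty$, let $u\in L^s$, and let $(u_j)$ be bounded in $L^s$ with $u_j\to0$ pointwise. Then*
$$\|u+u_j\|_s^s=\|u\|_s^s+\|u_j\|_s^s+o(1).\tag{8}$$
For completeness, here is its proof. Put $v_j=\big||u+u_j|^s-|u|^s-|u_j|^s\big|$. For each $\epsilon>0$ there is $C_\epsilon$ with $v_j\le\epsilon|u_j|^s+C_\epsilon|u|^s$. By dominated convergence, $\int(v_j-\epsilon|u_j|^s)^+\to0$. Hence $\limsup\int v_j\le\epsilon\sup_j\|u_j\|_s^s$, and $\epsilon$ is arbitrary.

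Let $S$ be one of $T$, $\delta C_\varphi$, $\delta C_\psi$, and suppose that it is bounded. By (4) and subharmonicity, a bounded sequence in $A^p_\omega$ is locally uniformly bounded. By Montel's theorem and Fatou's lemma, it has a subsequence converging pointwise to an element of $A^p_\omega$. So it suffices to prove the following: if $\|f_j\|\le1$, $f_j\to0$ pointwise and $\|Sf_j\|_{L^q_\nu}\to a$, then $a=0$.

Note that $Sf_j\to0$ pointwise. Let $\|f\|=1$ and $t>0$. Apply (8) to both sides of
$$\|Sf+tSf_j\|_{L^q_\nu}^q\le\|S\|^q\,\|f+tf_j\|^q$$
to get
$$\|Sf\|_{L^q_\nu}^q+t^qa^q\le\|S\|^q(1+t^p)^{q/p}\le\|S\|^q(1+t^p).$$
Taking the supremum over $f$ gives $a^q\le\|S\|^q\,t^{p-q}$. Letting $t\to0$ gives $a=0$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 6. Complement: (D2) cannot be dropped

This section is not needed for the proof above. Liu, Rättyä and Wu [9, after Theorem 3] leave open whether, for $q\le p$, boundedness of $T$ implies that of $\delta C_\varphi$ when $\omega$ satisfies (D1) alone. The answer is negative for every weight that fails (D2).

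**Proposition 4.** *Let $0<q\le p<\infty$, and let $\omega$ satisfy (D1) but not (D2). There are analytic self-maps $\varphi,\psi$ of $\mathbb D$ and a positive Borel measure $\nu$ on $\mathbb D$ for which $T$ is bounded and $\delta C_\varphi$ is not.*

We use two classical theorems.

- **Littlewood–Paley** [18, Chapter XIV, §3]. If $0<p<\infty$, $F\in H^p$ and $G(\xi)^2=\int_0^1|F'(s\xi)|^2(1-s)\,ds$, then $\|G\|_{L^p(\sigma)}\lesssim\|F\|_{H^p}$.
- **Pick** [6, Chapter I, §2], combined with Montel's theorem. Let $\zeta_1,\zeta_2,\dots\in\mathbb D$ be distinct. If all the finite matrices $\big[(1-z_i\bar z_l)/(1-\zeta_i\bar\zeta_l)\big]_{i,l\le N}$ are positive semidefinite, there is an analytic $\varphi$ with $|\varphi|\le1$ and $\varphi(\zeta_i)=z_i$ for all $i$.

*Proof.* Estimates (2), (4) and (5) use only (D1). The ratios $d_n/d_{n+1}$ are unbounded, since a bound $\Lambda$ would give (D2) with $K=\Lambda^2$ and $C_2=B$.

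Given an integer $L\ge1$, choose $n$ with $d_n\ge2^Ld_{n+1}$. Put $s_j=1-2^{-j}d_n$ and $t_j=r_{n+1}s_j$ for $0\le j\le L$. Define a measure $\lambda_L$ on $\mathbb D^2$ by
$$\int\Phi\,d\lambda_L=B^{-nq/p}\sum_{j=1}^L\int_{\mathbb T}\Phi(t_j\xi,t_{j-1}\xi)\,d\sigma(\xi).$$

*A lower bound.* We have $1-t_j\le2^{1-j}d_n$ for $0\le j\le L$. For $j\ge1$ we also have $t_j\ge r_n$ and $t_j-t_{j-1}\ge2^{-j-1}d_n$, so $\rho(t_j,t_{j-1})\ge1/12$. Let $u_L(z)=B^{n/p}z^{N_n}$. Then $\|u_L\|\lesssim1$ by (4) and (5). Since $|z^{N_n}|\ge1/e$ for $|z|\ge r_n$,
$$\int\rho(z,w)^q\,|u_L(z)|^q\,d\lambda_L\gtrsim L.\tag{9}$$

*An upper bound.* Let $\|f\|\le1$ and $F(z)=f(r_{n+1}z)$. By (4), $\|F\|_{H^p}^p\lesssim B^n$. By Cauchy–Schwarz, $\sum_j|F(s_j\xi)-F(s_{j-1}\xi)|^2\le G(\xi)^2$. So the corresponding sum of $q$-th powers is at most $L^\theta G(\xi)^q$, where $\theta=\max(0,1-q/2)<1$. Since $q\le p$, the Littlewood–Paley inequality gives
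$$\int|f(z)-f(w)|^q\,d\lambda_L\lesssim L^\theta\qquad(\|f\|\le1).\tag{10}$$

*A discrete measure.* The unit ball of $A^p_\omega$ is bounded and equicontinuous on compact sets. Hence (9) and (10) persist when $\sigma$ is replaced, in the definition of $\lambda_L$, by the uniform measure on the roots of unity of a sufficiently high order. After this replacement, let
$$\lambda=\sum_{k\ge1}k^{-2}2^{-k\theta}\lambda_{2^k}.$$
This is a countable sum of point masses $c_i$ at points $(z_i,w_i)$. On the unit ball of $A^p_\omega$, the integral $\int|f(z)-f(w)|^q\,d\lambda$ is bounded by (10). The integral $\int\rho(z,w)^q|f(z)|^q\,d\lambda$ is unbounded there by (9).

*The symbols.* Choose $0<\zeta_1<\zeta_2<\cdots\to1$ inductively so that the Pick matrices for both $(z_i)$ and $(w_i)$ are positive definite. This is possible because, as the new node tends to $1$, the new diagonal entry tends to infinity while all other entries stay bounded.

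Pick's theorem gives analytic $\varphi,\psi$ with $\varphi(\zeta_i)=z_i$ and $\psi(\zeta_i)=w_i$. They map $\mathbb D$ into $\mathbb D$ by the maximum principle. Let $\nu$ have mass $c_i$ at $\zeta_i$. Its image under $(\varphi,\psi)$ is $\lambda$, so $T$ is bounded and $\delta C_\varphi$ is not. ∎
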